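\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{ThF}{Theorem F}
\newtheorem*{ThLL}{Theorem LL}
\newtheorem*{ThRA}{Theorem RA}
\newtheorem*{ThRB}{Theorem RB}
\newtheorem*{ThG}{Theorem G}
\newtheorem*{ThK}{Theorem K}
\newtheorem*{ThJ}{Theorem J}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\g}{\mathfrak g}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\QDer}{QDer}
\DeclareMathOperator{\Hom}{Hom}

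\begin{document}

\title{On quasiderivations of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all simple Lie algebras of characteristic zero, of arbitrary dimension, which have a quasiderivation other than the sum of a derivation and an element of the centroid. They form three classes: forms of $sl(2)$, algebras of vector fields in one variable, and certain Hamiltonian algebras in two variables. In finite dimension this is a theorem of Leger and Luks. We assume no grading, torus, identity or finiteness condition. Outside the three classes, every isotopy, and in particular every quasiautomorphism, is proportional to an isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

A \textit{quasiderivation} of a Lie algebra $L$ is a linear map $D: L\to L$ for which one can find a linear map $F: L\to L$ with
\begin{equation}\label{qder}
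F([x,y]) = [D(x),y] + [x,D(y)]
\end{equation}
for all $x,y\in L$. Examples are derivations ($F=D$), elements of the centroid ($F=2D$), and $\delta$-derivations with $\delta\ne 0$ ($F=\delta^{-1}D$). We call a quasiderivation \textit{trivial} if it is the sum of a derivation and an element of the centroid. Quasiderivations are the infinitesimal symmetries of the bracket, when its source and target are treated as unrelated spaces. Which simple Lie algebras have nontrivial ones?

Two kinds of partial answer are known. Filippov (\cite{fil1}, \cite{fil2}) treated prime Lie algebras of any dimension, but only for $F$ proportional to $D$. Then $D$ is determined by its values on generators, and can be studied by a direct computation with identities. Leger and Luks \cite{ll} allowed an arbitrary $F$, but worked in finite dimension, with root spaces. Zusmanovich \cite{zus} compared the two approaches, computed the $\frac12$-derivations of algebras of Witt type, and proposed to study the group counterpart of (\ref{qder}), the quasiautomorphisms.

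Recently, Kaygorodov, Khudoyberdiyev and Shermatova computed the quasiderivations of a number of graded infinite-dimensional algebras, among them the Witt, Block and Schr\"odinger--Witt algebras (\cite{kks1}, \cite{kks2}, \cite{kks3}). The quasiautomorphisms of some relatives of the Witt algebra are found in \cite{wab}. These computations depend on explicit multiplication tables.

Here we answer the question in characteristic zero. Two constructions enter the answer. If $\Phi$ is a commutative algebra with a derivation $f\mapsto f'$, then $\Phi\partial$ denotes $\Phi$ with the Lie bracket $[f,g]=fg'-f'g$. A \textit{Poisson field of rank two} is a field $P$ with a nonzero Poisson bracket such that
\begin{equation}\label{pf}
\{a,b\}\{c,d\} + \{a,c\}\{d,b\} + \{a,d\}\{b,c\} = 0
\end{equation}
identically. The basic example is the field of functions on a symplectic surface. The Poisson center of $P$ is denoted by $Z(P)$.

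\begin{Main}
A central simple Lie algebra $L$ over a field $K$ of characteristic zero has a nontrivial quasiderivation if and only if it belongs to one of the following classes.
\begin{enumerate}
\item[(i)] $\dim L=3$. Here every linear map is a quasiderivation.
\item[(ii)] $\dim L>3$, and $L$ is a subalgebra of $\Phi\partial$ for a differential field $\Phi$. Here
$$
\QDer(L)=\Der(L)\oplus\set{u\in\Phi}{uL\subseteq L},
$$
and the second summand consists of $\frac12$-derivations.
\item[(iii)] $L$ is infinite-dimensional and not of class \textup{(ii)}, it is a Lie subalgebra of a Poisson field $P$ of rank two, it generates the field $P$, and the space
$$
\mathcal O=\set{u\in P}{uL\subseteq L+Z(P)}
$$
is larger than $K$. Here $D\mapsto F-D$ identifies $\QDer(L)/\Der(L)$ with a subspace of $\mathcal O$ containing $K+\{L,\mathcal O\}$.
\end{enumerate}
\end{Main}

Centrality is no restriction (see \S\ref{jacobi}). All the listed algebras satisfy the standard identity of degree $7$. So, for instance, a simple Lie algebra with a nonabelian free subalgebra has only trivial quasiderivations.

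In \S\ref{jacobi} we replace (\ref{qder}) by an equation with one unknown map, and in \S\ref{line} we solve it in the presence of the standard identity of degree $5$. For the other algebras, the difficulty is to produce a field out of a single linear map on an abstract Lie algebra. In \S\ref{standard} we show, with the help of a Grassmann envelope, that a nontrivial solution forces some standard identity. The field is then sought in the associated graded algebra of the multiplication algebra of $L$, and the danger is that all elements of $L$ are nilpotent there. In \S\ref{mult} we prove that this would create a multiplication operator of finite rank, and in \S\ref{finite} we rule that situation out by the Jordan methods which go back to Kostrikin and Zelmanov. The proof is finished in \S\ref{poisson}. In \S\ref{isotopy} we give an example and apply the theorem to isotopies and quasiautomorphisms. The last section lists what remains open.

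\section*{Notation and conventions}

The ground field $K$ has characteristic zero. All fields contain $K$, and their derivations and brackets are $K$-linear. The letter $L$ stands for a central simple Lie algebra, and $\g$ for an arbitrary Lie algebra. Recall that $L$ remains simple after any extension of the ground field. Module actions are denoted by $\bullet$, and $\cyc$ is the sum over the cyclic permutations of $x,y,z$.

The \textit{standard identity of degree $n+1$} is
$$
\sum_{\sigma\in S_n}(-1)^\sigma \ad x_{\sigma(1)}\cdots\ad x_{\sigma(n)}(y)=0 .
$$
For $n=4$ the values of the left-hand side span an ideal $s_4(\g)$. A Lie algebra is \textit{nondegenerate} if $(\ad x)^2=0$ implies $x=0$. A Jordan algebra is \textit{nondegenerate} if the quadratic operator $U_x$ vanishes only for $x=0$. We will use repeatedly that minimal prime ideals of a commutative $\mathbb Q$-algebra are stable under all derivations.

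The main known results on which we rely are the following.

\begin{ThF}
A symmetric bilinear map $\varphi$ from $\g\times\g$ to a vector space such that $\cyc\varphi([x,y],z)=0$ vanishes on $s_4(\g)\times\g$.
\end{ThF}

This is Filippov's theorem \cite[Theorem 1]{fil2}, in the module form of \cite[Lemma 4.4]{zus}, applied to the $(-1)$-derivation $x\mapsto\varphi(x,\cdot)$. See \cite{dz}, and \cite[Lemma 3.2]{dpwz} for a direct proof.

\begin{ThLL}[{\cite[Corollary 4.16]{ll}}]
If $3<\dim L<\infty$, then all quasiderivations of $L$ are trivial.
\end{ThLL}

\begin{ThRA}[\cite{raz5}; see also {\cite[Theorem 1]{pr}}]
Every algebra $\Phi\partial$ satisfies the standard identity of degree $5$. Every simple Lie algebra satisfying this identity embeds in $\Phi\partial$ for some commutative differential algebra $\Phi$.
\end{ThRA}

\begin{ThRB}[\cite{razbook}]
Let $\g$ satisfy a nontrivial identity, and let $c_n$ be the dimension of the space of maps $\g^n\to\g$ given by multilinear Lie polynomials. Then the series $\sum c_nz^n/n!$ defines an entire function.
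\end{ThRB}

\begin{ThG}[\cite{grishkov}]
If $(\ad x)^2=0$, then the ideal of $\g$ generated by $x$ is locally nilpotent.
\end{ThG}

\begin{ThK}[{\cite[Chapter 2]{kostrikin}}]
If $(\ad e)^n=0$ with $n\ge4$, then $(\ad b)^{n-1}=0$ for every $b\in(\ad e)^{n-1}\g$.
\end{ThK}

\begin{ThJ}[\cite{fgg}]
If $(\ad e)^3=0$, then $\g_e=\g/\ker(\ad e)^2$ is a Jordan algebra with respect to $a*b=[[a,e],b]$. If $\g$ is nondegenerate, then so is $\g_e$.
\end{ThJ}

\section{Jacobi maps}\label{jacobi}

Let $N$ be a $\g$-module. We call a linear map $T:\g\to N$ a \textit{Jacobi map} if
\begin{equation}\label{jac}
x\bullet T([y,z]) + y\bullet T([z,x]) + z\bullet T([x,y]) = 0
\end{equation}
for all $x,y,z\in\g$. Jacobi maps form a submodule $\J(\g,N)$ of $\Hom(\g,N)$ under the usual action $(x\bullet T)(y)=x\bullet T(y)-T([x,y])$. We put $\J(L)=\J(L,L)$. Its submodule of invariants is the centroid $K$.

As $L=[L,L]$, the map $F$ in (\ref{qder}) is determined by $D$.

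\begin{lemma}\label{reduction}
The assignment $D\mapsto F-D$ is a linear map $\QDer(L)\to\J(L)$. Its kernel is $\Der(L)$, and its image contains $K+L\bullet\J(L)$. In particular, $L$ has a nontrivial quasiderivation if and only if $\J(L)\ne K$.
\end{lemma}

\begin{proof}
Applying $F$ to the Jacobi identity, we get
$$
\cyc[x,D([y,z])]=-\cyc[D(x),[y,z]].
$$
By (\ref{qder}) and the Jacobi identity, $\cyc[x,F([y,z])]$ has the same value. Thus $F-D\in\J(L)$. The claim about the kernel is clear, and the identity map goes to itself.

For $T\in\J(L)$, equation (\ref{jac}) says exactly that $D=T\circ\ad x$ and $F=\ad x\circ T$ satisfy (\ref{qder}), and for this pair $F-D=x\bullet T$. (For $T$ coming from a quasiautomorphism, this pair appears in \cite[Lemma 11]{wab}.)

If $\J(L)=K$, all quasiderivations are therefore trivial. Conversely, if they are all trivial, then $L\bullet\J(L)\subseteq K$. Hence $L=[L,L]$ annihilates $\J(L)$, and $\J(L)=K$.
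\end{proof}

\begin{remark}
The lemma holds for any simple algebra, with its centroid $C$ in place of $K$. Moreover, Jacobi maps are $C$-linear. Indeed, let $c\in C$ and $E=Tc-cT$. Comparing (\ref{jac}) for $(cx,y,z)$ and for $(x,y,z)$ gives $[y,E([z,x])]+[z,E([x,y])]=0$. This relation and its cyclic shifts imply $[x,E([y,z])]=0$, so $E=0$. Thus a simple algebra has nontrivial quasiderivations over $K$ if and only if it has them over $C$.
\end{remark}

Let us call a $\g$-module \textit{admissible} if none of its nonzero elements is annihilated by $s_4(\g)$.

\begin{lemma}\label{ann}
Let $N$ be admissible, $T\in\J(\g,N)$, and $w\in\g$. If $w\bullet T([\g,\g])=0$, then $T([w,\g])=0$.
\end{lemma}

\begin{proof}
By (\ref{jac}), the map $\varphi(y,z)=y\bullet T([w,z])$ is symmetric. Since $\varphi([x,y],z)=x\bullet\varphi(y,z)-y\bullet\varphi(x,z)$, we get $\cyc\varphi([x,y],z)=0$. By Theorem F, $s_4(\g)$ annihilates $T([w,\g])$.
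\end{proof}

Let $\M$ be the \textit{multiplication algebra} of $L$, that is, the unital algebra of operators on $L$ generated by $\ad L$. It is dense in $\Hom(L,L)$ by the Jacobson density theorem. Let $\M_k$ be the span of the products of at most $k$ elements of $\ad L$, with $\M_0=K$.

\begin{lemma}\label{finitegen}
There is a finite-dimensional subspace $E\subseteq L$ which generates a non-nilpotent subalgebra and satisfies $L=E+[L,[L,E]]$.
\end{lemma}

\begin{proof}
Take $x\ne0$. The ideal generated by $[L,x]$ contains $x$. Hence there are a finite-dimensional subspace $E\ni x$ and a polynomial $u$ in the elements of $\ad E$, without constant term, such that $x=u(x)$. As $x=u^n(x)$ for all $n$, the subalgebra generated by $E$ is not nilpotent.

Put $V_j=\set{y\in L}{\M_jy\subseteq\M_2E}$. By the Leibniz rule, for $i,j\ge1$,
$$
\M_{i+j-1}[y,z]\subseteq\sum_{a+b=i+j-1}[\M_ay,\M_bz]\subseteq\M_iy+\M_jz ,
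$$
because in each summand $a<i$ or $b<j$. So $[V_i,V_j]\subseteq V_{i+j-1}$. Since $E\subseteq V_2$, the equality $x=u^n(x)$ puts $x$ in every $V_j$. Therefore $L=\M x=\M_2E$. Finally, $[L,E]\subseteq[L,[L,E]]$, as $L$ is perfect.
\end{proof}

\section{Vector fields in one variable}\label{line}

For the Witt algebra, the resulting description of quasiderivations was obtained in \cite{kks1}.

\begin{theorem}\label{witt}
Let $s_4(L)=0$. Then $L$ embeds in $\Phi\partial$ for a differential field $\Phi$. If $\dim L>3$, then for any such embedding
$$
\J(L)=\set{u\in\Phi}{uL\subseteq L}\ne K .
$$
\end{theorem}

\begin{proof}
By Theorem RA, $L\subseteq\Phi\partial$ for a differential algebra $\Phi$, which may be taken unital. A Lie monomial of degree $n$ is a sum of products of $n$ factors carrying $n-1$ derivatives in total, so more than half of the factors have order at most $1$. Derivatives of nilpotent elements are nilpotent. Thus if all elements of $L$ were nilpotent in $\Phi$, then $L$ would be locally nilpotent, contrary to Lemma \ref{finitegen}. We may therefore factor out a minimal prime not containing $L$, and pass to the field of fractions.

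Let $\dim L>3$. Regard the maps $d_i:f\mapsto f^{(i)}$ as linear forms on $\Phi\otimes L$. If $C$ is the field of constants of $\Phi$, then $C\otimes L\to\Phi\partial$ is injective by simplicity. So no nonzero linear differential operator of order at most $3$ annihilates $L$. In other words, $d_0,d_1,d_2,d_3$ are linearly independent.

If $uL\subseteq L$, then $[uf,g]+[f,ug]=2u[f,g]$, so $u\in\J(L)$ by Lemma \ref{reduction}. Conversely, let $T\in\J(L)$ and $\omega(x,y)=T([x,y])$. Equation (\ref{jac}) reads
$$
d_0\wedge\omega'=d_1\wedge\omega ,
$$
where the prime differentiates the values of a form on $L$. Hence $d_0\wedge d_1\wedge\omega=0$, and $\omega=d_0\wedge a+d_1\wedge b$ for some linear forms $a,b$. The equation becomes
$$
d_0\wedge\big(d_1\wedge(2a+b')+d_2\wedge b\big)=0 .
$$
Multiplication by $d_1$ shows that $b$ is a combination of $d_0,d_1,d_2$. After changing $a$, we may assume $b=\beta d_2$. Then $2a+b'$ is a combination of $d_0$ and $d_1$.

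The compositions of $d_0$, $d_1$, $d_2$ with the bracket are $d_0\wedge d_1$, $d_0\wedge d_2$, and $d_0\wedge d_3+d_1\wedge d_2$. Consequently, for some $u\in\Phi$,
$$
\omega(x,y)=\Big(ud_0-\frac{\beta'}2d_1-\frac\beta2d_2\Big)([x,y])+\frac32\beta\,(d_1\wedge d_2)(x,y).
$$
Now $\cyc\omega([x,y],z)=0$ gives $\beta\,d_0\wedge d_1\wedge d_3=0$. So $\beta=0$, and $T$ is multiplication by $u$.

It remains to find $u\notin K$, for which we use Razmyslov's operators \cite{raz5}. Direct expansion shows that $\cyc\ad x\,\ad[y,z]$ is multiplication by $-2W(x,y,z)$, where $W=d_0\wedge d_1\wedge d_2\ne0$ is the Wronskian. If all values of $W$ were in $K$, then the identity $d_0\wedge W=0$ would give $\dim L\le3$.
\end{proof}

\section{Jacobi maps and standard identities}\label{standard}

The next lemma serves as a substitute for a computation with root spaces.

\begin{lemma}\label{nilp}
For each $n\ge1$ there is a number $R$ with the following property. Let $N$ be an admissible $\g$-module, $\T$ a submodule of $\J(\g,N)$, and $I$ the ideal
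$$
I=\set{w\in\g}{(w\bullet T)([\g,\g])=0\text{ for all }T\in\T}.
$$
Suppose that $x\in\g$ satisfies $x^n\bullet T(x)=0$ for all $T\in\T$, and put $t=\ad x$. Then $[t^R\g,t^R\g]\subseteq I$. If $n=1$, then $t^R\g\subseteq I$.
\end{lemma}

\begin{proof}
On trilinear maps $\T\times\g\times\g\to N$, with arguments $(T,y,z)$, consider the commuting operators $\alpha,t_1,t_2$ which substitute $x\bullet T$ for $T$, $ty$ for $y$, and $tz$ for $z$, respectively. Put $s=\alpha+t_1+t_2$, and
$$
X_1=z\bullet T(ty),\qquad X_2=y\bullet T(tz),\qquad Y=T([y,z]).
$$
On each of these maps, $s$ coincides with the action of $x$ on the value. We claim that the following relations hold after multiplication by $\alpha^n$:
\begin{gather}
sY=X_2-X_1, \label{r1}\\
s^n(t_1+t_2)Y=0, \label{r2}\\
(\alpha+t_1)^nX_1=(\alpha+t_2)^nX_2=0, \label{r3}\\
s^n(X_1+X_2+t_1Y)=0. \label{r4}
\end{gather}
Relation (\ref{r1}) is (\ref{jac}). The hypothesis, applied to $y\bullet T$, gives
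\begin{equation}\label{hyp}
x^n\bullet\big(y\bullet T(x)+T(ty)\big)=0 .
\end{equation}
Since $(x^n\bullet T)(x)=x^n\bullet T(x)=0$, all terms containing $T(x)$ are annihilated by $\alpha^n$. We obtain (\ref{r2}) by substituting $[y,z]$ for $y$ in (\ref{hyp}), and (\ref{r3}) by acting on (\ref{hyp}) with $z$ and using the symmetry in $y,z$. We obtain (\ref{r4}) by substituting $z\bullet T$ for $T$.

Let $Q$ be the module over $\mathbb Q[\alpha^{\pm1},t_1,t_2]$ defined by generators $X_1,X_2,Y$ and relations (\ref{r1})--(\ref{r4}). Give $\alpha,t_1,t_2$ complex values with $\alpha s\ne0$. We check that the resulting linear system has only the zero solution.

If $X_1$ and $X_2$ are both nonzero, then $t_1=t_2=-\alpha$ by (\ref{r3}). So $Y=0$ by (\ref{r2}), and (\ref{r1}) contradicts (\ref{r4}). If exactly one $X_i$ is nonzero, then $Y\ne0$, so $t_1+t_2=0$ and $s=\alpha=-t_i$. Then (\ref{r1}) gives $t_1Y=X_i$, and (\ref{r4}) gives $2X_i=0$, again a contradiction. Hence $X_1=X_2=Y=0$.

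By Nakayama's lemma and the Nullstellensatz, a power of $s$ annihilates $Q$. By (\ref{r3}), a power of $t_2=s-(\alpha+t_1)$ annihilates $X_1$ in $Q$. If $n=1$, then $sY$ is annihilated by $s-\alpha$ and by a power of $s$, so $sY=0$. In this case $X_1=X_2$ is annihilated by $\alpha+t_2$ and by a power of $t_2$, so $X_1=0$ in $Q$.

Returning to the trilinear maps, we find $r\ge1$, depending only on $n$, such that
$$
\alpha^rs^rY=0,\qquad \alpha^rt_2^rX_1=0,
$$
and such that $\alpha^rX_1=0$ if $n=1$. Expand $s^r$ in the first equality. It shows that $(x^{2r}\bullet T)([\g,\g])$ lies in the span of the elements $(x^r\bullet T')(ty)$, where $T'\in\T$ and $y\in\g$. These elements are annihilated by every $w\in t^r\g$, and by every $w\in\g$ if $n=1$.

Let $\rho$ be the representation of $\g$ on the restrictions of the maps from $\T$ to $[\g,\g]$. Its kernel is $I$. Lemma \ref{ann}, applied to $x^{2r}\bullet T$, gives
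$$
\rho(w)\rho(x)^{2r}=0
$$
for all $w$ as above. If $n=1$, then $\rho(x)^{2r+1}=0$, so $t^{4r+1}\g\subseteq I$. In general, let $w,w'\in t^r\g$. The operator $\rho(w)\rho(t^{4r}w')$ is a combination of the products $\rho(w)\rho(x)^i\rho(w')\rho(x)^{4r-i}$, and each of them vanishes. So $R=5r$ will do.
\end{proof}

To find an element $x$ to which the lemma applies, we use a completed Grassmann envelope. The encoding of standard identities by powers of an odd element is as in Rosset's proof \cite{rosset} of the Amitsur--Levitzki theorem.

Fix an ordered basis $\{b_i\}$ of $L$, and Grassmann variables $\theta_i$ with the same indices. For a vector space $V$, let $\widetilde V=\widetilde V_0\oplus\widetilde V_1$ be the space of all formal, possibly infinite, sums of Grassmann monomials with coefficients in $V$, graded by parity. Multilinear maps extend to such sums, since each monomial has finitely many factorizations. In particular, $\widetilde L$ is a Lie superalgebra, and $\widetilde{\J(L)}_0$ is a submodule of $\J(\widetilde L_0,\widetilde L_0)$. Put
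$$
\xi=\sum_ib_i\theta_i,\qquad \Xi=\frac12[\xi,\xi]=\sum_{i<j}[b_i,b_j]\theta_i\theta_j .
$$
Equation (\ref{jac}) says that $[\xi,T(\Xi)]=0$. Since $\ad\Xi=(\ad\xi)^2$, we get
\begin{equation}\label{xi}
[\Xi,T(\Xi)]=0\quad\text{for all }T\in\widetilde{\J(L)}_0 .
\end{equation}

\begin{proposition}\label{pi}
If $s_4(L)\ne0$ and $\J(L)\ne K$, then $(\ad\Xi)^m=0$ for some $m$. That is, $L$ satisfies the standard identity of degree $2m+1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{nilp} with $\g=N=\widetilde L_0$, $\T=\widetilde{\J(L)}_0$, $x=\Xi$ and $n=1$. The module $N$ is admissible because $s_4(L)=L$. The $L$-module $\J(L)$ is nontrivial, hence faithful, so $I=0$.
\end{proof}

\section{The multiplication algebra}\label{mult}

The algebra $\gr\M=\bigoplus_k\M_k/\M_{k-1}$ is a commutative Poisson algebra. It is generated by its component of degree $1$, which we identify with $L$.

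\begin{lemma}\label{bounded}
Suppose that $L$ satisfies the standard identity of degree $2m+1$, and that every element of $L$ is nilpotent in $\gr\M$. Then $\M=\M_k$ for some $k$.
\end{lemma}

\begin{proof}
We must show that $L$ generates a nilpotent ideal of $\gr\M$. By Lemma \ref{finitegen}, it is enough to prove, for a fixed $x\in L$, that the elements $f(y,z)=[y,[z,x]]$ generate a nilpotent ideal.

If $g^n=0$ and $d$ is a derivation, then expanding $d^n(g^n)$ shows that $d(g)^n$ is divisible by $g$. So $d(g)^{n^2}=0$. Hence there is $a$ such that $f(y,z)^a=0$ for all $y,z$. By linearization, every $a\times a$ matrix $(f(y_i,z_j))$ has zero permanent.

Let $G$ be a Grassmann algebra and $\eta\in L\otimes G_1$. The standard identity gives $(\ad[\eta,\eta])^m=0$, so $[\eta,\eta]^m=0$ in the commutative algebra $\gr\M\otimes G_0$. For $\eta,\zeta\in L\otimes G_1$ we have
$$
2[\eta,\zeta]=[\eta+\zeta,\eta+\zeta]-[\eta,\eta]-[\zeta,\zeta],
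$$
whence $[\eta,\zeta]^b=0$ for $b=3m$. Take $\eta=\sum y_i\theta_i$ and $\zeta=\sum[z_j,x]\theta_j'$, with independent Grassmann variables. It follows that every $b\times b$ matrix $(f(y_i,z_j))$ has zero determinant.

The elements $\sum c_\sigma\sigma$ of $K[S_{ab}]$ for which $\sum c_\sigma\prod_if(y_i,z_{\sigma(i)})$ vanishes identically form a two-sided ideal. It contains the symmetrizer of $S_a$ and the antisymmetrizer of $S_b$. A Young diagram with $ab$ boxes has a row of length at least $a$ or a column of length at least $b$. So this ideal acts nontrivially in every irreducible representation, and hence contains $1$. Thus any product of $ab$ values of $f$ is zero.
\end{proof}

\begin{lemma}\label{growth}
Suppose that $L$ satisfies a nontrivial identity and $\M=\M_k$. Then $\M$ contains an operator of rank $1$.
\end{lemma}

\begin{proof}
By density, it is enough to find a nonzero operator of finite rank. Suppose there is none.

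For a finite set $S$ of variables, let $P_S$ be the space of maps $L^S\to L$ given by multilinear Lie polynomials. Let $S$ run over the $n$-element subsets of $\{x_1,\dots,x_{2n}\}$, and let $\overline S$ be the complement. We claim that the natural map
\begin{equation}\label{tensor}
\bigoplus_SP_S\otimes P_{\overline S}\to\Hom(L^{\otimes2n},L\otimes L)
\end{equation}
is injective. It is injective on each summand. Suppose that $\sum_SR_S=0$, where $R_S$ comes from the summand indexed by $S$. Fix the values of all variables except $x_i$. The relation takes the form
$$
\sum_ju_j(x_i)\otimes v_j+\sum_lv_l'\otimes u_l'(x_i)=0,
$$
where $u_j,u_l'\in\M$, the $v_j$ are linearly independent, and the first sum collects the terms with $x_i\in S$. The image of each $u_j$ lies in the span of the $v_l'$, so $u_j=0$. Therefore the terms with $x_i\in S$ add up to zero by themselves, and so do the remaining ones. Repeating this for all $i$ gives $R_S=0$ for each $S$.

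Next, a nonzero tensor $\sum a_i\otimes a_i'\in L\otimes L$ cannot be annihilated by all the maps
$$
a\otimes a'\mapsto[a,\ad y_1\cdots\ad y_j(a')],\qquad 0\le j\le k,\quad y_1,\dots,y_j\in L .
$$
Otherwise $\sum[a_i,u(a_i')]=0$ for all $u\in\M$. Taking the $a_i'$ linearly independent, we would conclude by density that the $a_i$ are central.

Composing these maps with (\ref{tensor}) produces multilinear Lie polynomials of degrees $2n,\dots,2n+k$. The positive numbers $c_n$ of Theorem RB do not decrease, because $L$ is centerless. Hence
$$
\binom{2n}nc_n^2\le c_{2n}+\dots+c_{2n+k}\le(k+1)c_{2n+k}.
$$
For $\gamma_n=c_n/n!$ this gives
$$
\gamma_{2n+k}\ge\frac{\gamma_n^2}{(k+1)(2n+k)^k}.
$$
Put $n_0=1$ and $n_{i+1}=2n_i+k$, so that $2^i\le n_i\le(k+1)2^i$. The sequence $2^{-i}\log\gamma_{n_i}$ drops by at most $O(i2^{-i})$ at the $i$th step, so it is bounded below. Thus $\gamma_{n_i}^{1/n_i}$ does not tend to zero, contrary to Theorem RB.
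\end{proof}

\section{Operators of finite rank}\label{finite}

\begin{proposition}\label{rankone}
Let $s_4(L)\ne0$ and $\J(L)\ne K$. If $\M$ contains the operator $y\mapsto\lambda(y)v$, where $\lambda\in L^*$ and $0\ne v\in L$, then the bilinear form $\lambda([x,y])$ has finite rank.
\end{proposition}

\begin{proof}
Suppose that the rank is infinite. Then $c=\lambda(\Xi)\in\widetilde K_0$ is not nilpotent, since the coefficients of its powers are nonzero multiples of the principal Pfaffians of the form.

\smallskip
\textit{Step 1: a nondegenerate algebra containing $L$.}
The localization $A=\widetilde L_0[c^{-1}]$ contains $L$. Applying the given operator to $\Xi$, we see that the ideal of $A$ generated by $\Xi$ contains $cv$. It then contains $[c^{-1}L,cv]=[L,v]$, and hence $L$.

Choose an ideal $B$ of $A$ maximal with respect to $B\cap L=0$, and put $N=A/B$. Then $\Xi\notin B$, and every nonzero ideal of $N$ contains $L$. As $L$ is not locally nilpotent, $N$ is nondegenerate by Theorem G. The centralizer of $s_4(N)\supseteq L$ is an ideal not containing $L$, so it is zero. Thus $N$ is an admissible $A$-module.

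Let $\T$ be the image of $\widetilde{\J(L)}_0[c^{-1}]$ in $\J(A,N)$. Since $B$ annihilates $N$, Lemma \ref{ann} shows that all maps from $\T$ vanish on $[B,A]$. Put
$$
\g=A/[B,A],\qquad Z=B/[B,A].
$$
Then $Z$ is central, $\g/Z=N$, and $\T$ is a submodule of $\J(\g,N)$. The ideal $I$ of Lemma \ref{nilp} contains $Z$. It does not contain $L$, because $L\bullet\J(L)\ne0$. So $I=Z$.

The tensors $\sum a_i\otimes a_i'$ such that $\sum a_i\bullet T(a_i')=0$ for all $T\in\T$ form a submodule of $\g\otimes\g$. Write $\equiv$ for congruence modulo this submodule. Thus
\begin{equation}\label{jt}
\cyc x\otimes[y,z]\equiv0 .
\end{equation}
Call $e\in\g$ \textit{null} if $e\otimes e\equiv0$. By (\ref{xi}) and Proposition \ref{pi}, $\Xi$ is an ad-nilpotent null element outside $Z$.

\smallskip
\textit{Step 2: descent.}
We claim:
\begin{equation}\label{null}
\text{if $e$ is null, $b\in(\ad e)^2\g$ and $[e,b]\in Z$, then $b$ is null.}
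\end{equation}
Put $t=\ad e$ and $a\circ a'=a\otimes a'+a'\otimes a$. Acting by $w$ on $e\circ e\equiv0$ gives $e\circ tw\equiv0$ for all $w\in\g$. Acting by $w$ once more gives $tw\circ tw\equiv e\circ[w,tw]$. If $b=t^2y$, take $w=ty$. Then
$$
b\circ b\equiv e\circ[ty,b]=e\circ t[y,b]\equiv0 ,
$$
as claimed.

Choose a null element $e\notin Z$ for which the nilpotency index $n$ of $\ad e$ on $N$ is least. By nondegeneracy, $n\ge3$. If $n\ge4$, then any $b\in(\ad e)^{n-1}\g$ outside $Z$ is null by (\ref{null}), and has a smaller index by Theorem K. So $n=3$. By Theorem J, $N_e$ is a nonzero nondegenerate Jordan algebra. We will show that it is nil of bounded index.

\smallskip
\textit{Step 3: a loop algebra.}
Pass to the formal power series $\g[[\tau]]$, $N[[\tau]]$, $\T[[\tau]]$. The module $N[[\tau]]$ is admissible, the ideal of Lemma \ref{nilp} is now $Z[[\tau]]$, and (\ref{jt}) and (\ref{null}) remain valid. Fix $y\in\g$ and put $f=\exp(\tau\ad y)e$. Since $\exp(\tau y)$ acts compatibly on all three spaces, $f$ is null. The elements $(\ad e)^3f$ and $(\ad f)^3e$ lie in $Z[[\tau]]$.

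The Lie algebra with generators $e,f$ and relations $(\ad e)^3f=(\ad f)^3e=0$ is the positive part of the affine algebra $A_1^{(1)}$ (\cite[Theorem 9.11]{kac}). It has a basis $e_i,f_i$ ($i\ge1$ odd), $h_k$ ($k\ge2$ even), where $e_1=e$, $f_1=f$, and
\begin{gather*}
[e_i,f_j]=h_{i+j},\qquad[h_k,e_i]=2e_{i+k},\qquad[h_k,f_i]=-2f_{i+k},\\
[h_k,h_l]=[e_i,e_j]=[f_i,f_j]=0 .
\end{gather*}
If the two relators are only required to be central, the algebra changes only in bidegrees $(3,1)$ and $(1,3)$. So there are elements $e_i,f_i,h_k$ of $\g[[\tau]]$ satisfying all these relations, with the possible exception of $[e_1,e_3]=[f_1,f_3]=0$. By (\ref{null}), $e_3=-\frac12(\ad e)^2f$ is null, and so is $f_3$.

Let $i\ge3$ and $k\ge4$. Relation (\ref{jt}) for the triples $(h_k,h_2,e_{i-2})$ and $(e_i,e_3,f_{k-3})$ gives
$$
h_k\otimes e_i\equiv h_2\otimes e_{i+k-2},\qquad e_i\otimes h_k\equiv e_3\otimes h_{i+k-3}.
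$$
Acting by $f_{i+k-6}$ on $e_3\otimes e_3\equiv0$ gives $e_3\otimes h_{i+k-3}\equiv-h_{i+k-3}\otimes e_3$. Therefore, for $i\ge3$ and $k\ge4$,
\begin{equation}\label{mu}
h_k\otimes e_i\equiv-e_i\otimes h_k,\quad\text{and this class depends only on }i+k .
\end{equation}
Act by $f_1$ on $e_3\otimes h_8+h_4\otimes e_7\equiv0$, and write (\ref{jt}) for $(h_4,e_3,f_5)$:
\begin{align*}
-2h_4\otimes h_8+2e_3\otimes f_9+2f_5\otimes e_7&\equiv0,\\
h_4\otimes h_8+2e_3\otimes f_9+2f_5\otimes e_7&\equiv0 .
\end{align*}
Hence $h_4\otimes h_8\equiv0$.

Fix $T\in\T[[\tau]]$. In accordance with (\ref{mu}), put $\mu_{i+k}=h_k\bullet T(e_i)=-e_i\bullet T(h_k)$. For $(k,l)=(4,8)$ or $(6,6)$ we have
$$
e_3\bullet h_k\bullet T(h_l)=h_k\bullet e_3\bullet T(h_l)-2e_{k+3}\bullet T(h_l)=-h_k\bullet\mu_{l+3}+2\mu_{15}.
$$
The two results agree, since $h_4\bullet\mu_{11}=h_4\bullet h_6\bullet T(e_5)=h_6\bullet\mu_9$. The first is zero, so $e_3$ annihilates $h_6\bullet T(h_6)$. By the symmetry between $e$ and $f$, so does $f_3$, and hence so does $h_6=[e_3,f_3]$.

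Now Lemma \ref{nilp} applies to $x=h_6$ with $n=2$. The bracket of $(\ad h_6)^Re$ and $(\ad h_6)^Rf$ is a nonzero multiple of $h_{12R+2}$. So $h_{12R+2}$ is central, and $f_{12R+3}=0$.

\smallskip
\textit{Step 4: the contradiction.}
In the Jordan algebra $N_e[[\tau]]$ we have $f*f_i=2f_{i+2}$, so $f^{6R+2}=0$. The elements $e$ and $[y,e]$ vanish in $N_e$, so in $N_e[[\tau]]$
$$
f=-\frac{\tau^2}2\,y*y+\text{higher powers of }\tau .
$$
Thus $y^{12R+4}=0$ for every $y\in N_e$.

Let $d\ge2$ be least such that $y^d=0$ identically in $N_e$. In a special Jordan algebra, with $\{\cdot,\cdot,\cdot\}$ the triple product,
$$
U_{y^{d-1}}(z)=y^{d-1}*\sum_{i=0}^{d-1}\{y^i,z,y^{d-1-i}\}-\sum_{i=1}^{d-1}\{y^{d-1+i},z,y^{d-1-i}\}.
$$
By Shirshov's theorem on two generators, this holds in every Jordan algebra. The first sum is the linearization of $y^d$, so the right-hand side vanishes in $N_e$. By nondegeneracy, $y^{d-1}=0$ for all $y$, contrary to the choice of $d$.
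\end{proof}

\begin{corollary}\label{nonnil}
If $L$ is infinite-dimensional, $s_4(L)\ne0$ and $\J(L)\ne K$, then some element of $L$ is not nilpotent in $\gr\M$.
\end{corollary}

\begin{proof}
Suppose not. By Proposition \ref{pi} and Lemmas \ref{bounded} and \ref{growth}, $\M=\M_k$, and $\M$ contains a nonzero operator $y\mapsto\lambda(y)v$. Proposition \ref{rankone} applies to each form $\nu\in\lambda\circ\M$, and shows that the space $\nu\circ\ad L$ is finite-dimensional. By induction on $j$, each $\lambda\circ\M_j$ is finite-dimensional, and hence so is $\lambda\circ\M$. The common kernel of the forms from $\lambda\circ\M$ is then a proper ideal of finite codimension, which is impossible.
\end{proof}

\section{Poisson fields of rank two}\label{poisson}

Throughout this section, until the proof of the Main Theorem, $L$ is infinite-dimensional and $s_4(L)\ne0$.

For $T\in\J(L)$, put $m(x,y)=\ad x\circ T\circ\ad y$. Clearly,
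\begin{equation}\label{cocycle}
\begin{aligned}
m([x,y],z)&=\ad x\;m(y,z)-\ad y\;m(x,z),\\
m(z,[x,y])&=m(z,x)\ad y-m(z,y)\ad x .
\end{aligned}
\end{equation}
Equation (\ref{jac}) says that $m(x,y)-m(y,x)=\ad T([x,y])$. Together with the first line of (\ref{cocycle}), this gives
\begin{equation}\label{msum}
\cyc m([x,y],z)=\cyc\ad x\,\ad T([y,z]).
\end{equation}
So, modulo $\M_2$, the map $m$ satisfies the assumptions of Theorem F. As $s_4(L)=L$, we conclude that
\begin{equation}\label{order}
m(x,y)\in\M_2\quad\text{for all }x,y\in L .
\end{equation}

\begin{proposition}\label{embed}
If $\J(L)\ne K$, then $L$ is a Lie subalgebra of a Poisson field of rank two generated by $L$.
\end{proposition}

\begin{proof}
By Corollary \ref{nonnil}, some minimal prime of $\gr\M$ does not contain $L$. The field of fractions $\Omega$ of the quotient is a Poisson field, and the natural homomorphism of Lie algebras $p:L\to\Omega$ is injective.

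Take $T\in\J(L)\setminus K$. Let $\overline m(x,y)\in\Omega$ be the image of the class of $m(x,y)$ in $\M_2/\M_1$. It is symmetric in $x,y$. By (\ref{cocycle}) and (\ref{order}), $p(x)\overline m(y,z)=p(y)\overline m(x,z)$. Hence $\overline m(x,y)=\sigma p(x)p(y)$ for some $\sigma\in\Omega$. For $\mu=p\circ T-\sigma p$, equation (\ref{msum}) gives
$$
\cyc p(x)\mu([y,z])=0 .
$$
If $\mu=0$, apply $p$ to (\ref{jac}) instead. This gives
$$
\cyc\{p(x),\sigma\}\,p([y,z])=0 ,
$$
and here the form $x\mapsto\{p(x),\sigma\}$ is nonzero, since $T$ is not in the centroid.

In either case we have a nonzero linear map $\nu:L\to\Omega$ such that the $2$-form $\nu([x,y])$ on $\Omega\otimes L$ has zero exterior product with a nonzero $1$-form. This $2$-form is therefore decomposable. So the extension of $\nu$ to the symmetric algebra $S(L)$ annihilates the ideal generated by the elements
$$
[a,b]\cdot[c,d]+[a,c]\cdot[d,b]+[a,d]\cdot[b,c],\qquad a,b,c,d\in L .
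$$
This is a Poisson ideal. (The quotient is an analog, for two variables, of the integrability algebra of \cite{dpwz}.) As $\nu\ne0$, the quotient has a minimal prime not containing $L$. The corresponding field of fractions is a Poisson field containing $L$ and generated by it. The left-hand side of (\ref{pf}) is a derivation in each argument and vanishes on $L$, so it vanishes identically.
\end{proof}

Now let $P$ be any Poisson field of rank two generated by its Lie subalgebra $L$. Write $X_f=\{f,\cdot\}$, and fix $a,b\in L$ with $\{a,b\}\ne0$. By (\ref{pf}), the space $V=\sum_fPX_f$ has the basis
$$
\partial_1=-X_b/\{a,b\},\qquad\partial_2=X_a/\{a,b\}.
$$
These derivations commute, because their commutator lies in $V$ and annihilates $a$ and $b$. Their field of constants is $Z(P)$. Let $\mathcal D=P[\partial_1,\partial_2]$ be the ring of differential operators, filtered by order. Then $\gr\mathcal D=S_P(V)$ is a polynomial ring in two variables over $P$.

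\begin{lemma}\label{faithful}
No nonzero operator from $\mathcal D$ annihilates $L$.
\end{lemma}

\begin{proof}
The operators annihilating $L$ form a left ideal $\mathcal I$, and $[X_x,\mathcal I]\subseteq\mathcal I$ for $x\in L$. Suppose $\mathcal I\ne0$.

If $\gr\mathcal I$ has finite codimension over $P$, then the solutions of $\mathcal I$ in $P$ form a finite-dimensional space over $Z(P)$. This is impossible, since $Z(P)\otimes L\to P$ is injective by simplicity. So, over the algebraic closure $\overline P$, the nonzero homogeneous ideal $\gr\mathcal I$ has a minimal prime generated by a line $\ell\subset\overline P\otimes_PV$.

Let $\pi:P\otimes L\to V$ be the surjection $c\otimes x\mapsto cX_x$, and let $k=\sum c_i\otimes x_i\in\ker\pi$. The map $\Delta\mapsto\sum c_i[X_{x_i},\Delta]$ induces a $P$-linear derivation $d_k$ of $\gr\mathcal D$. It preserves $\gr\mathcal I$, and hence $\ell$. Also, $\pi([k,w])=d_k(\pi(w))$ for $w\in P\otimes L$.

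It follows that $\pi^{-1}(\ell)$ is a subalgebra of codimension $1$ in the simple algebra $\overline P\otimes L$. By the realization theorem of \cite{gs}, a simple algebra with such a subalgebra embeds in the algebra of formal vector fields in one variable. Hence $s_4(L)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{ham}
Let $\mathcal O=\set{u\in P}{uL\subseteq L+Z(P)}$. For $u\in\mathcal O$, define $T_u:L\to L$ by $T_u(x)-ux\in Z(P)$. Then $u\mapsto T_u$ is an isomorphism of $L$-modules $\mathcal O\to\J(L)$.
\end{theorem}

\begin{proof}
The map $T_u$ is well defined because $L\cap Z(P)=0$, and clearly $x\bullet T_u=T_{\{x,u\}}$. By the Jacobi identity and (\ref{pf}),
$$
\cyc[x,T_u([y,z])]=\cyc\{x,u\}\{y,z\}=0 .
$$
If $T_u=0$, then $x\{x,u\}=\{x,ux\}=0$ for all $x\in L$, so $u\in Z(P)$. As $uL\subseteq Z(P)$, this forces $u=0$.

Conversely, let $T\in\J(L)$. By Lemma \ref{faithful}, $\ad x\mapsto X_x$ defines an embedding $\M\to\mathcal D$. By (\ref{order}), the $m(x,y)$ become differential operators of order at most $2$.

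Consider any nonzero bilinear family $n(x,y)\in\mathcal D$ satisfying (\ref{cocycle}), whose maximal order is $d\le2$. Comparing the terms of order $d+1$ in (\ref{cocycle}), we see that the symbols of order $d$ have the form $\sigma X_xX_y$. Here $\sigma$ is a nonzero element of the field of fractions of $S_P(V)$, homogeneous of degree $d-2$. Both $\sigma X_a^2$ and $\sigma X_b^2$ are polynomials, and $X_a,X_b$ are coprime. So $\sigma$ is a polynomial, that is, $d=2$ and $\sigma\in P$.

In particular, there is $u\in P$ such that all the operators $m(x,y)-X_x\circ u\circ X_y$ have order less than $2$. They satisfy (\ref{cocycle}) too, so they vanish. Thus
$$
\{x,\,T([y,z])-u[y,z]\}=0
$$
for all $x,y,z\in L$. Since $L$ is perfect and generates $P$, we get $u\in\mathcal O$ and $T=T_u$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\dim L=3$, then the bracket $\Lambda^2L\to L$ is bijective. So every linear map is a quasiderivation, whereas the trivial ones form a space of dimension $4$.

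Let $\dim L>3$. By Theorems RA and \ref{witt}, $L$ is of class (ii) if and only if $s_4(L)=0$. In that case $\J(L)\ne K$, and every element $u$ of $\J(L)$ is a $\frac12$-derivation, for which $F-D=u$. Lemma \ref{reduction} gives the stated decomposition.

Let $s_4(L)\ne0$. If $L$ is finite-dimensional, it has no nontrivial quasiderivations, by Theorem LL. If $L$ is infinite-dimensional, Proposition \ref{embed} and Theorem \ref{ham} show that $\J(L)\ne K$ exactly when $L$ is of class (iii), and that then $\J(L)\simeq\mathcal O$. It remains to apply Lemma \ref{reduction}.
\end{proof}

\section{An example, isotopies and quasiautomorphisms}\label{isotopy}

Class (iii) is not empty. Let $P=K(s,t)$ with the bracket $\{f,g\}=st(f_sg_t-f_tg_s)$, and let $L$ be the span of the nonconstant Laurent monomials. This is the well-known central simple algebra of Hamiltonian vector fields on the torus. (The algebra $K\oplus L$ is the Block algebra $\mathcal B(0)$; compare \cite{kks2}.) Here $Z(P)=K$ and $\mathcal O=K[s^{\pm1},t^{\pm1}]$. The Jacobi map $T_s$ is not a $\frac12$-derivation, so $L$ is not of class (ii).

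For every derivation $v$ of $\mathcal O$,
$$
\{v(f),g\}+\{f,v(g)\}=v(\{f,g\})+\operatorname{div}(v)\{f,g\},
$$
where the divergence is taken with respect to $ds\wedge dt/st$. So $v$ induces a quasiderivation of $L\simeq\mathcal O/K$ with $F-D=T_{\operatorname{div}v}$. Every element of $L$ is a divergence, and hence
$$
\QDer(L)=\Der(L)+K+\Der(\mathcal O).
$$
Thus all vector fields on the torus, Hamiltonian or not, act on $L$ by quasiderivations.

The following necessary conditions are easy to check in practice.

\begin{corollary}
If $L$ has a nontrivial quasiderivation, then it satisfies the standard identity of degree $7$, and it contains no finite-dimensional central simple subalgebra of rank greater than $1$.
\end{corollary}

\begin{proof}
In all three cases $L$ lies in a Poisson field $P$ of rank two. Indeed, in cases (i) and (ii) we have $L\subseteq\Phi\partial$, and $f\mapsto fq$ embeds $\Phi\partial$ in the field $\Phi(q)$ with the bracket $\{f,g\}=f_qg'-f'g_q$. For a finite-dimensional central simple subalgebra $S$, the inclusion $S\to P$ is a linear form on $P\otimes S$ with a two-dimensional coadjoint orbit. Such orbits exist only in rank $1$.

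By Taylor expansion and the formal Darboux theorem, it suffices to check the identity for the bracket $f_sg_t-f_tg_s$. This case is known, and the argument is short. The alternating sum of the expressions $X_{f_1}\cdots X_{f_6}(g)$ has $12$ derivatives in each term. Every function is differentiated, and $f_1,\dots,f_6$ carry pairwise distinct multi-indices. So the orders are $1,1,2,2,2,3$ on the $f_i$, and $1$ on $g$. The sum is thus given by an $SL(2)$-invariant of $S^3(K^2)\otimes K^2$, and is zero.
\end{proof}

In particular, the Lie algebras of polynomial vector fields of Cartan type $W_n$ ($n\ge2$), $S_n$ ($n\ge3$), $H_{2n}$ ($n\ge2$) and $K_{2n+1}$ ($n\ge1$) have only trivial quasiderivations.

An \textit{isotopy} from $L$ to a Lie algebra $L'$ is a triple of linear bijections $\alpha,\beta,\gamma:L\to L'$ with $\gamma([x,y])=[\alpha(x),\beta(y)]$. The quasiautomorphisms of \cite[\S 5.3]{zus} are the case $L'=L$, $\alpha=\beta$. A \textit{generalized derivation} in the sense of \cite{ll} is a linear map $\alpha:L\to L$ such that $\gamma([x,y])=[\alpha(x),y]+[x,\beta(y)]$ for some linear maps $\beta,\gamma$.

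\begin{corollary}
Let $L$ belong to none of the classes \textup{(i)--(iii)}. Then the three maps of any isotopy from $L$ to a Lie algebra are scalar multiples of one isomorphism. In particular, the group of quasiautomorphisms of $L$ is $K^\times\times\operatorname{Aut}(L)$. The space of generalized derivations of $L$ is $\Der(L)\oplus K$.
\end{corollary}

\begin{proof}
By \cite{bz}, a linear map $E$ of a perfect centerless Lie algebra such that $[x,E(x)]=0$ for all $x$ lies in the centroid. For a generalized derivation, this applies to $E=\alpha-\beta$. So $\alpha$ is a quasiderivation, and hence is trivial.

For an isotopy, it applies to $E=\beta^{-1}\alpha$. After rescaling we may assume $\alpha=\beta$. The Jacobi identity in $L'$ then says that $\alpha^{-1}\gamma\in\J(L)=K$. So $\gamma=c\alpha$ for a scalar $c$, and $c^{-1}\alpha$ is an isomorphism.
\end{proof}

\section{Further questions}

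\subsection{}
Characteristic zero is used throughout, most seriously in \S\ref{mult} and in Theorem G. The three constructions make sense in characteristic $p$, provided that algebras with nilpotent elements are allowed in place of fields. The Zassenhaus algebras of \cite{zus} are of this kind. We do not know whether there are other examples for $p>3$.

\subsection{}
Our proof does not cover prime Lie algebras or simple Lie superalgebras. Lemma \ref{nilp} does not use simplicity, but Lemmas \ref{finitegen} and \ref{growth} do. What is the list in these cases?

\subsection{}
If $L$ generates a Poisson field $P$ of rank two, then multiplication by any $u\notin Z(P)$ is a Jacobi map $L\to P$ which is not a homomorphism of modules. Conversely, does such a Jacobi map, with values in an arbitrary module, force $L$ into a Poisson field of rank two?

\end{document}
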